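\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}{\mathcal G}
\newcommand{\Pg}{\mathcal P^{(\mathsf t)}}
\newcommand{\Pd}{\mathcal P^{(\mathsf{DD})}}
\newcommand{\BW}{\mathsf{BW}}
\newcommand{\WB}{\mathsf{WB}}
\newcommand{\hPr}{\widehat{\Pr}}
\newcommand{\tree}{\mathrm{tree}}
\newcommand{\unc}{\mathrm{unc}}
\newcommand{\rest}{\mathrm{rest}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\wid}{width}

\title{Boundary Partitions from Contracted Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kenyon and Wilson showed that the normalized connection probabilities of a
random grove in a circular planar graph are integer polynomials in the entries
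of the response matrix, with coefficients computed by a rule for resolving
crossings.  We give a short proof from first principles.  To each partition of
the nodes we attach the determinant of a generic matrix whose rows and columns
have been summed over the parts.  These determinants enumerate groves, they
obey the crossing rule because of an identity valid for every quadratic form,
and those of the planar partitions form a triangular family.  The same
triangularity yields the formulas in terms of resistances, the formulas for
double-dimer pairings, and the relation between the two models.  The proofs use
no meander determinant, planar duality, or Kasteleyn matrix.
\end{abstract}

\section{Introduction}

\subsection{Grove partitions}

A \textbf{network} is a finite graph $\G$ with positive edge weights $w_e$ and
marked vertices $1,\dots,n$, called \textbf{nodes}, with at least one node in
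each component.  It is \textbf{circular planar} if it is drawn without
crossings in a disk, with the nodes in order on the boundary circle.  A
\textbf{grove} is a spanning forest with a node in every tree.  The weight
$w(F)$ of a forest $F$ is the product of its edge weights.

The trees of a grove divide the nodes into a partition.  Let $Z(\tau)$ be the
total weight of the groves with partition $\tau$, and let
$\Pr(\tau)=Z(\tau)/\sum_{\tau'}Z(\tau')$.  We abbreviate the two extreme
partitions by $\tree=12\cdots n$ and $\unc=1|2|\cdots|n$.  A partition is
\textbf{planar} if there are no $a<b<c<d$ with $a,c$ in one part and $b,d$ in
another.  Only planar partitions occur in a circular planar network.

Write $\delta_i$ for the unit vector at vertex $i$.  The Laplacian of $\G$,
with the nodes listed first, is
\[
 \Delta=\sum_{e=\{i,j\}} w_e(\delta_i-\delta_j)(\delta_i-\delta_j)^T
 =\begin{pmatrix}\Delta_0&H\\H^T&K\end{pmatrix}.
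\]
The block $K$ is positive definite, since each component has a node.  The
\textbf{response matrix} $\Lambda=\Delta_0-HK^{-1}H^T$ sends voltages at the
nodes to the currents entering there.  It is symmetric, and its rows sum to
zero because those of $\Delta$ do.  Put $L_{i,j}=-\Lambda_{i,j}$.  When $\G$ is
connected, the \textbf{resistance} between nodes $i$ and $j$ is
$R_{i,j}=v_i-v_j$, where $\Lambda v=\delta_i-\delta_j$.

Theorems~\ref{LR}--\ref{compare} are due to Kenyon and Wilson \cite{KW11a},
and are numbered as in their paper.  Our contribution is the proofs.

\begin{theorem}\label{LR}
Let $\sigma$ be a planar partition with $k$ parts.  On circular planar
networks, $\Pr(\sigma)/\Pr(\unc)$ is given by a homogeneous polynomial of
degree $n-k$ in the $L_{i,j}$.  On connected ones, $\Pr(\sigma)/\Pr(\tree)$ is
given by a homogeneous polynomial of degree $k-1$ in the $R_{i,j}/2$.  Both
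polynomials have integer coefficients and depend only on $\sigma$.
\end{theorem}

\subsection{The projection onto planar partitions}

The main theorem says what the first of these polynomials is.  For any
partition $\tau$, let
\[
 L_\tau=\sum_F\prod_{\{i,j\}\in F}L_{i,j},
\]
summed over the forests $F$ on $\{1,\dots,n\}$ whose trees have the parts of
$\tau$ as their vertex sets.  Suppose that $a<b<c<d$ lie in disjoint sets
$A,B,C,D$ respectively, and that $A\cup C$ and $B\cup D$ are parts of $\tau$.
Writing unions by juxtaposition and ``$\rest$'' for the other parts, we may
replace $\tau$ by a formal combination of partitions:
\begin{multline}\label{rule1}\tag{Rule 1}
 AC|BD|\rest\;\to\;A|BCD|\rest+B|ACD|\rest+C|ABD|\rest+D|ABC|\rest\\
 -AB|CD|\rest-AD|BC|\rest.
\end{multline}

\begin{theorem}\label{main}
Every partition $\tau$ can be turned into a combination
$\sum_\sigma\Pg_{\sigma,\tau}\,\sigma$ of planar partitions by finitely many
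applications of Rule~1, and all ways of doing so give the same coefficients.
For every network, planar or not, and every planar partition $\sigma$,
\begin{equation}\label{general}
 \sum_\tau\Pg_{\sigma,\tau}\frac{\Pr(\tau)}{\Pr(\unc)}
 =\sum_\tau\Pg_{\sigma,\tau}L_\tau .
\end{equation}
For a circular planar network the left side is $\Pr(\sigma)/\Pr(\unc)$.
\end{theorem}

For example, the only nonplanar partition of four nodes is $13|24$, and Rule~1
gives $12|34$ the coefficient $-1$ in its expansion.  So in the circular planar
case $\Pr(12|34)/\Pr(\unc)=L_{1,2}L_{3,4}-L_{1,3}L_{2,4}$.

Our proof rests on one definition.  If $M$ is a square matrix and $\tau$ is a
partition of its index set, the \textbf{contraction} $M/\tau$ is the matrix
indexed by the parts of $\tau$ with entries
\[
 (M/\tau)_{T,U}=\sum_{i\in T,\;j\in U}M_{i,j}.
\]
Take $M$ to be an $n\times n$ matrix of independent indeterminates (so $M$ is
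not symmetric), and set
\[
 \Phi_\tau=\det(M/\tau).
\]
For two nodes, $\Phi_{1|2}=\det M$ and $\Phi_{12}$ is the sum of the four
entries of $M$.  We shall see that
\[
 \sum_\tau\frac{\Pr(\tau)}{\Pr(\unc)}\,\Phi_\tau=\det(\Lambda+M)
 =\sum_\tau L_\tau\,\Phi_\tau,
\]
that Rule~1 is an identity among the $\Phi_\tau$, and that the $\Phi_\sigma$
with $\sigma$ planar are linearly independent.  Equation~\eqref{general} then
comes from comparing coefficients.

\subsection{Double-dimer pairings}

Now let $\G$ be a circular planar network with $2n$ nodes which is bipartite,
with black and white vertices.  A \textbf{double-dimer configuration} is a
multiset of edges meeting each node once and every other vertex twice; we
assume that there is one.  It consists of doubled edges, loops, and $n$
disjoint paths which pair up the nodes.  Its weight is the product of its edge
weights, times $2$ for each loop.  Let $\Pr(\sigma)$ be the probability, under
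these weights, that the pairing is $\sigma$.

Let $\G^\BW$ be $\G$ without its odd white nodes and even black nodes, and let
$\G^\WB$ be $\G$ without the other nodes.  Let $Z^\BW$ and $Z^\WB$ be the total
weights of their dimer covers (perfect matchings).  Define $Z^\BW_{i,j}$ like
$Z^\BW$, but with the presence or absence of nodes $i$ and $j$ reversed.  Put
\[
 X_{i,j}=Z^\BW_{i,j}/Z^\BW,\qquad \hPr(\sigma)=\Pr(\sigma)\,Z^\WB/Z^\BW .
\]

\begin{theorem}\label{Xpoly}
For each planar pairing $\sigma$, the quantity $\hPr(\sigma)$ is given by a
homogeneous polynomial of degree $n$ in the $X_{i,j}$ with integer
coefficients.
\end{theorem}

\subsection{The projection onto planar pairings}

A pairing is \textbf{odd-even} if each pair has one odd and one even node.
Planar pairings are odd-even.  For any pairing $\tau$, let $\crs(\tau)$ be its
number of crossings and let
$X'_\tau=(-1)^{\crs(\tau)}\prod_{\{i,j\}\in\tau}X_{i,j}$.  Choose any three
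pairs $\{a_1,b_1\},\{a_2,b_2\},\{a_3,b_3\}$ of an odd-even pairing $\tau$, with
the $a_i$ odd.  For a permutation $g$ of $\{1,2,3\}$, let $\tau_g$ pair $a_i$
with $b_{g(i)}$ and agree with $\tau$ elsewhere.  The replacement rule is now
\begin{equation}\label{rule2}\tag{Rule 2}
 \tau\;\to\;-\sum_{g\neq\mathrm{id}}\sgn(g)\,\tau_g .
\end{equation}

\begin{theorem}\label{dimer}
Every odd-even pairing $\tau$ can be turned into a combination
$\sum_\sigma\Pd_{\sigma,\tau}\,\sigma$ of planar pairings by finitely many
applications of Rule~2, and all ways of doing so give the same coefficients.
For every bipartite circular planar network and every planar pairing $\sigma$,
\[
 \hPr(\sigma)=\sum_{\tau\text{\rm\ odd-even}}\Pd_{\sigma,\tau}X'_\tau .
\]
\end{theorem}

An odd-even pairing can be read both as a partition of $2n$ nodes and as a
bijection from the odd nodes to the even ones.

\begin{theorem}\label{compare}
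If $\sigma$ is a planar pairing and $\tau$ is an odd-even pairing, then
$\Pd_{\sigma,\tau}=\sgn(\sigma^{-1}\tau)\,\Pg_{\sigma,\tau}$.
\end{theorem}

\subsection{Earlier work}

The original proof of Theorem~\ref{main} glues nodes together, which leads to a
bilinear form on partitions.  The key input is that this form is nondegenerate
on planar partitions, a fact taken from the evaluation of the meander
determinant by Di~Francesco, Golinelli, and Guitter \cite{DFGG97}.  Integrality
then needs a double induction, and the resistance formulas need the dual graph.
The double-dimer proof uses the meander determinant again, together with
Kasteleyn signs.  In the proofs below, a comparison of monomials replaces the
meander determinant, and nothing is quoted beyond elementary linear algebra and
the fact that disjoint paths in a disk cannot have interlacing endpoints on its
boundary.

Several later results are close to ours.  Kenyon and Wilson expressed grove
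partition functions through minors of the response matrix \cite{KW15}, and
found a unitriangular system for the double-dimer probabilities \cite{KW11b}.
We use the latter system in Section~\ref{sec:dimers}; Lemma~\ref{width} extends
its triangularity from pairings to partitions.  Lam \cite{Lam18} wrote the
Pl\"ucker coordinates of a circular planar network as sums of grove partition
functions over ``concordant'' partitions, a condition akin to the one in
Lemma~\ref{width}.  These results concern embedded graphs, and we know of no
second proof of Theorem~\ref{main} as a whole.

On the algebraic side, Lemma~\ref{forest} is a form of the all-minors
matrix-tree theorem \cite{Cha82}.  Caracciolo, Sokal, and Sportiello
\cite{CSS07} attached to partitions certain elements of a Grassmann algebra,
depending on a parameter $\lambda$.  They stated a four-point relation among
these, and announced that the planar ones form a basis of their span.  At
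$\lambda=0$ their relation is Rule~1 and the Gaussian integrals of their
elements are our $\Phi_\tau$, so Section~\ref{sec:resolve} amounts to an
elementary proof of this case of their announcement.  Kim and Rhoades
\cite{KR21} used an exterior algebra to show that a different resolution of
crossings is well defined.  Resolving crossings by shortening chords, as in
Lemma~\ref{stop1}, is a classical device for chord diagrams.

\section{Grove partitions}

\subsection{Contracted determinants}

For a spanning forest $F$, write $M/F$ for the contraction of $M$ along the
vertex sets of the trees of $F$.  We write $M/e$ when $F$ has the single edge
$e$.

\begin{lemma}\label{forest}
Let $\G$ be a finite graph with arbitrary real edge weights, and let $M$ be any
matrix indexed by its vertices.  Then
\[
 \det(\Delta_\G+M)=\sum_{\text{\rm spanning forests }F}w(F)\det(M/F).
\]
\end{lemma}

\begin{proof}
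We induct on the number of edges.  With no edges both sides are $\det M$, and
self-loops affect neither side.  Otherwise choose an edge $e=\{i,j\}$.  Add row
$j$ to row $i$, and then column $j$ to column $i$.  This turns the contribution
$w_e(\delta_i-\delta_j)(\delta_i-\delta_j)^T$ of $e$ into a single entry $w_e$
in position $(j,j)$, and deleting row and column $j$ leaves the contraction
along $e$.  Hence
\[
 \det(\Delta_\G+M)=\det(\Delta_{\G\setminus e}+M)+w_e\det(\Delta_{\G/e}+M/e).
\]
By induction, the two terms account for the forests without and with $e$.
\end{proof}

From now on $M$ is the $n\times n$ matrix of indeterminates.

\begin{lemma}\label{expand}
For every network,
\[
 \sum_\tau\frac{Z(\tau)}{Z(\unc)}\,\Phi_\tau=\det(\Lambda+M)
 =\sum_\tau L_\tau\,\Phi_\tau .
\]
\end{lemma}

\begin{proof}
Extend $M$ by zeros to all vertices of $\G$ and apply Lemma~\ref{forest}.  A
tree without a node produces a zero row, so only groves contribute:
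\[
 \sum_\tau Z(\tau)\,\Phi_\tau
 =\det\begin{pmatrix}\Delta_0+M&H\\H^T&K\end{pmatrix}
 =\det K\,\det(\Lambda+M).
\]
The terms of degree $n$ in $M$ show that $Z(\unc)=\det K$, which gives the
first equality.  The second is Lemma~\ref{forest} for the complete graph on the
nodes with weights $L_{i,j}$, whose Laplacian is $\Lambda$.
\end{proof}

\subsection{Resolving crossings}\label{sec:resolve}

\begin{lemma}\label{quadratic}
Rule~1 becomes an equality when each partition $\tau$ in it is replaced by
$\Phi_\tau$.
\end{lemma}

\begin{proof}
Write $\one_T$ for the indicator vector of a set $T$ of nodes.  For
$x\in\mathbb R^n$, let $W_x$ be the matrix whose columns are $x$, then
$\one_{ABCD}$, then the indicator vectors of the parts in ``$\rest$.''  Since
$\det(W_x^TMW_y)$ is bilinear in $x$ and $y$, the function
$Q(x)=\det(W_x^TMW_x)$ is a quadratic form.  If $T|U|\rest$ is any of the seven
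partitions in Rule~1, subtracting the first column of $W_{\one_T}$ from the
second shows that $Q(\one_T)=\Phi_{T|U|\rest}$.  Every quadratic form satisfies
\[
 Q(x+z)=Q(x)+Q(y)+Q(z)+Q(x+y+z)-Q(x+y)-Q(y+z).
\]
With $x=\one_A$, $y=\one_B$, $z=\one_C$, this is Rule~1, term by term.
\end{proof}

\begin{lemma}\label{stop1}
Every partition can be turned into a combination of planar partitions by
finitely many applications of Rule~1.
\end{lemma}

\begin{proof}
Represent the partition by a forest $F$ on $\{1,\dots,n\}$ whose trees span its
parts, and induct on the positive integer $\prod_{\{i,j\}\in F}|i-j|$.  Place
the nodes on a circle and draw the edges as chords.  If the partition is not
planar, two different trees meet, so they have edges $ac$ and $bd$ with
$a<b<c<d$.  Removing these edges splits the two trees into pieces $A,C$ and
$B,D$, to which we apply Rule~1.  The six resulting partitions are represented,
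in order, by the forests in which $ac,bd$ are replaced by
\[
 bc,cd;\qquad ac,cd;\qquad ab,bd;\qquad ab,bc;\qquad ab,cd;\qquad ad,bc .
\]
Each of these has a smaller product.  For the first five this is seen factor by
factor, and for the last we have $(d-a)(c-b)=(c-a)(d-b)-(b-a)(d-c)$.
\end{proof}

For a planar partition $\sigma$, let $I_\sigma$ and $J_\sigma$ be the sets of
minima and of maxima of its parts.  Say that a partition $\tau$ \textbf{fits}
$\sigma$ if each part of $\tau$ contains exactly one element of $I_\sigma$ and
exactly one element of $J_\sigma$.  Let
$\wid(\tau)=\sum_{T\in\tau}(\max T-\min T)$.  For example, $12|34$ has width
$2$, and the only other partition which fits it is $14|23$, of width $4$.

\begin{lemma}\label{width}
If $\pi$ and $\sigma$ are distinct planar partitions and $\pi$ fits $\sigma$,
then $\wid(\pi)>\wid(\sigma)$.
\end{lemma}

\begin{proof}
A part $T$ of $\pi$ containing $i\in I_\sigma$ and $j\in J_\sigma$ has
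$\min T\le i$ and $\max T\ge j$.  Summing over $T$ gives
$\wid(\pi)\ge\wid(\sigma)$, with equality only if $I_\pi=I_\sigma$ and
$J_\pi=J_\sigma$.  But these two sets determine a planar partition.  Indeed,
the part with the largest minimum $m$ is an interval, because an element in a
gap would belong to a part beginning before $m$ and so create a crossing.  It
therefore runs from $m$ to the first maximum that is at least $m$.  Remove this
part and repeat.
\end{proof}

Let $m_\sigma=\prod_{T\in\sigma}M_{\min T,\,\max T}$, and write $[m_\sigma]f$
for the coefficient of this monomial in a polynomial $f$.

\begin{lemma}\label{triangular}
If $[m_\sigma]\Phi_\tau\ne0$, then $\tau$ fits $\sigma$.  The integer matrix
$([m_\sigma]\Phi_\pi)$, indexed by planar partitions $\sigma,\pi$ in order of
width, is triangular with ones on the diagonal.  In particular, the $\Phi_\pi$
with $\pi$ planar are linearly independent.
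\end{lemma}

\begin{proof}
In any monomial of $\det(M/\tau)$, the row indices lie one in each part of
$\tau$, and so do the column indices.  This is the first claim.  Each factor of
$m_\sigma$ appears once in $M/\sigma$, on the diagonal, so
$[m_\sigma]\Phi_\sigma=1$.  Now apply Lemma~\ref{width}.
\end{proof}

\subsection{The polynomials in $L$}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{stop1}, some sequence of applications of Rule~1 turns $\tau$ into
a planar combination $\sum_\sigma\Pg_{\sigma,\tau}\,\sigma$.  For any such
sequence, Lemma~\ref{quadratic} gives
\begin{equation}\label{straighten}
 \Phi_\tau=\sum_{\sigma\text{ planar}}\Pg_{\sigma,\tau}\,\Phi_\sigma .
\end{equation}
The $\Phi_\sigma$ are independent, so the coefficients do not depend on the
sequence.  Substituting \eqref{straighten} into both ends of Lemma~\ref{expand}
and comparing coefficients of $\Phi_\sigma$ gives \eqref{general}.  In a
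circular planar network only planar $\tau$ have $\Pr(\tau)\neq0$, and for these
$\Pg_{\sigma,\tau}=1_{\sigma=\tau}$.
\end{proof}

Rule~1 has integer coefficients and preserves the number $k$ of parts, and
$L_\tau$ is homogeneous of degree $n-k$.  So the assertion about $L$ in
Theorem~\ref{LR} follows as well.

\subsection{The polynomials in $R$}

\begin{proof}[Proof of the rest of Theorem~\ref{LR}]
Let $\G$ be connected, and let $E=\delta_n\delta_n^T$.  At $M=E$ we have
$\Phi_\tree=1$, and all other $\Phi_\tau$ vanish.  Thus
$\det(\Lambda+E)=Z(\tree)/Z(\unc)>0$ by Lemma~\ref{expand}.  Let
$\Gamma=(\Lambda+E)^{-1}$.  Since $\Lambda+E$ is symmetric and sends the
all-ones vector to $\delta_n$, the last row and column of $\Gamma$ consist of
ones.  So $v=\Gamma(\delta_i-\delta_j)$ has $v_n=0$ and
$\Lambda v=\delta_i-\delta_j$, whence
$R_{i,j}=\Gamma_{i,i}+\Gamma_{j,j}-2\Gamma_{i,j}$.  The case $j=n$ reads
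$\Gamma_{i,i}=1+R_{i,n}$, and therefore
\[
 \Gamma_{i,j}=1+\tfrac12R_{i,n}+\tfrac12R_{j,n}-\tfrac12R_{i,j}.
\]
Put $c_\sigma=\sum_\tau\Pg_{\sigma,\tau}\Pr(\tau)/\Pr(\tree)$.  By
Lemma~\ref{expand} and \eqref{straighten},
\[
 \sum_{\sigma\text{ planar}}c_\sigma\Phi_\sigma
 =\frac{\det(\Lambda+M)}{\det(\Lambda+E)}
 =\det\bigl(\mathrm{Id}+\Gamma(M-E)\bigr).
\]
Each coefficient of the right side is an integer polynomial in the $R_{i,j}/2$
that does not depend on $\G$.  The matrix of Lemma~\ref{triangular} has an
integer inverse, so the same holds for each $c_\sigma$.  Multiplying all
weights by $t>0$ multiplies $R_{i,j}$ by $t^{-1}$, and multiplies $c_\sigma$ by
$t^{-(k-1)}$ if $\sigma$ has $k$ parts.  Hence $c_\sigma$ equals the
homogeneous component of degree $k-1$ of its polynomial.  Finally,
$c_\sigma=\Pr(\sigma)/\Pr(\tree)$ when $\G$ is circular planar.
\end{proof}

Planarity entered only in the last sentence, so the resistance formulas, like
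\eqref{general}, extend to all connected networks.

\section{Double-dimer pairings}\label{sec:dimers}

As in \cite{KW11a}, we may assume that odd nodes are black and even nodes are
white.  If a node has the wrong color, attach a new vertex to it by an edge of
weight $1$, and let the new vertex take over as the node.  This edge is forced
whenever the new vertex is present, so $\Pr(\sigma)$, $Z^\BW$, $Z^\WB$, and
$X_{i,j}$ are unchanged.

For a set $S$ of nodes, let $Z_S$ be the total weight of the dimer covers of
$\G\setminus S$, and let $S^c$ be the set of remaining nodes.  Then
$Z^\BW=Z_\varnothing$, $Z^\WB=Z_{\varnothing^c}$, and
$X_{i,j}=Z_{\{i,j\}}/Z_\varnothing$.  For a pairing $\tau$, put
$\chi_S(\tau)=1$ if every pair lies within $S$ or within $S^c$, and
$\chi_S(\tau)=0$ otherwise.  The functions $S\mapsto\chi_S(\tau)$ will play the
part of the $\Phi_\tau$.

\subsection{Superposing dimer covers}

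The first lemma and its proof are from \cite[Section~3.1]{KW11a}.

\begin{lemma}\label{superpose}
We have $Z_\varnothing>0$, and
$\sum_\sigma\hPr(\sigma)\chi_S(\sigma)=Z_SZ_{S^c}/Z_\varnothing^2$ for every
$S$.
\end{lemma}

\begin{proof}
Dimer covers of $\G\setminus S$ and $\G\setminus S^c$ combine into a
double-dimer configuration.  Its pairing $\sigma$ is planar, so each path joins
a black node to a white one and has odd length.  The first and last edges of a
path thus come from the same cover, which means that $\chi_S(\sigma)=1$.
Conversely, a configuration with $\chi_S(\sigma)=1$ and $\ell$ loops splits
into such covers in exactly $2^\ell$ ways.  So $Z_SZ_{S^c}$ is the total weight
of these configurations.  Taking $S=\varnothing$, the total weight of all
configurations is $Z^\BW Z^\WB$, which is therefore positive, and the formula
follows.
\end{proof}

The next lemma is the Pfaffian form of Kuo's condensation \cite{Kuo04}, found
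for instance in \cite{Ciu15}.  We include the path-switching proof, which is
also the usual proof of the matchgate identities \cite{CG14}.

\begin{lemma}\label{pfaffian}
For every $S$ we have $Z_S/Z_\varnothing=\sum_\rho X'_\rho$, summed over all
pairings $\rho$ of $S$.
\end{lemma}

\begin{proof}
Both sides are $1$ if $S$ is empty and $0$ if $|S|$ is odd.  Otherwise let
$S=\{s_1<\dots<s_{2k}\}$, and put $S_1=\varnothing$ and $S_j=\{s_1,s_j\}$ for
$j\ge2$.  We claim that
\[
 \sum_{j=1}^{2k}(-1)^jZ_{S_j}Z_{S\setminus S_j}=0 .
\]
Take two dimer covers contributing to the $j$th term.  Their union contains
disjoint paths which pair up $S$.  By planarity, the path from $s_j$ ends at
some $s_l$ with $l-j$ odd.  Exchanging the two covers along this path gives a
contribution to the $l$th term of the same weight.  This is a sign-reversing
involution, which proves the claim.  Dividing by $Z_\varnothing^2$, we get
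\[
 \frac{Z_S}{Z_\varnothing}
 =\sum_{j=2}^{2k}(-1)^jX_{s_1,s_j}\frac{Z_{S\setminus S_j}}{Z_\varnothing}.
\]
The sum $\sum_\rho X'_\rho$ obeys the same recursion: a pair $\{s_1,s_j\}$
encloses $j-2$ elements of $S$, so the number of pairs crossing it has the
parity of $j$.
\end{proof}

\begin{lemma}\label{expand2}
For every $S$ we have
$\sum_{\sigma}\hPr(\sigma)\chi_S(\sigma)
=\sum_{\tau\text{\rm\ odd-even}}X'_\tau\,\chi_S(\tau)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{superpose} and~\ref{pfaffian}, the left side is
$\sum X'_\rho X'_{\rho'}$, over pairings $\rho$ of $S$ and $\rho'$ of $S^c$.
Since $\G$ has a dimer cover, $X_{i,j}=0$ when $i$ and $j$ have the same color,
so we may take $\tau=\rho\cup\rho'$ to be odd-even.  Each pair of $\tau$ then
encloses an even number of nodes, and is crossed an even number of times.
Summing this over the pairs of $\rho$ shows that the number of crossings
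between $\rho$ and $\rho'$ is even.  Thus $X'_\rho X'_{\rho'}=X'_\tau$.
\end{proof}

\subsection{The polynomials in $X$}

We shall apply Rule~2 at three consecutive nodes, as Kenyon and Wilson do.

\begin{lemma}\label{stop2}
Every odd-even pairing can be turned into a combination of planar pairings by
finitely many applications of Rule~2.
\end{lemma}

\begin{proof}
Let $\{i,j\}$ be a pair for which $j-i>0$ is least.  We induct on $n$, the case
$n=1$ being trivial, and then on $j-i$.  If $j=i+1$, reduce the other $n-1$
pairs by induction while leaving this one alone.  Removing two adjacent nodes
preserves the parities of the others, and restoring them as a pair creates no
crossing.  If $j-i\ge3$, then $j-2,j-1,j$ lie in three different pairs, to
which we apply Rule~2.  Four of the five resulting pairings join $j-1$ to one
of its neighbors, and the fifth joins $i$ to $j-2$.  So each has a shorter
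pair.
\end{proof}

For a planar pairing $\sigma$, let $S_\sigma$ consist of the odd elements of
$I_\sigma$ and the even elements of $J_\sigma$.  These are the ``confining
sets'' of \cite{KW11b}.  The sets $I_\sigma$ and $J_\sigma$ are complementary,
so an odd node and an even node are on the same side of $S_\sigma$ exactly when
one is in $I_\sigma$ and the other is in $J_\sigma$.  Hence for odd-even $\tau$,
\begin{equation}\label{fits}
 \chi_{S_\sigma}(\tau)=1\quad\text{if and only if}\quad\tau\text{ fits }\sigma.
\end{equation}
By Lemma~\ref{width}, the matrix $(\chi_{S_\sigma}(\pi))$ indexed by planar
pairings is triangular with ones on the diagonal.  In particular the functions
$S\mapsto\chi_S(\pi)$, for $\pi$ planar, are linearly independent.

\begin{proof}[Proof of Theorems~\ref{dimer} and~\ref{Xpoly}]
In the notation of Rule~2, two of $a_1,a_2,a_3$ lie on the same side of any set
$S$.  Exchanging their partners preserves $\chi_S$ and reverses the sign, so
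$\sum_g\sgn(g)\chi_S(\tau_g)=0$.  Thus Rule~2 preserves $\chi_S$.  By
Lemma~\ref{stop2} we can turn $\tau$ into a planar combination, and any way of
doing so gives
\begin{equation}\label{straighten2}
 \chi_S(\tau)=\sum_{\sigma\text{ planar}}\Pd_{\sigma,\tau}\,\chi_S(\sigma)
 \qquad\text{for all }S.
\end{equation}
By independence the coefficients are unique.  Substituting \eqref{straighten2}
into Lemma~\ref{expand2} and comparing coefficients proves
Theorem~\ref{dimer}.  Theorem~\ref{Xpoly} follows, since the
$\Pd_{\sigma,\tau}$ are integers.
\end{proof}

\section{Comparing the two projections}

The two triangular systems agree on pairings, apart from signs.

\begin{proof}[Proof of Theorem~\ref{compare}]
Let $\rho$ be a planar pairing.  For every odd-even pairing $\tau$ we have
\begin{equation}\label{signs}
 [m_\rho]\Phi_\tau=\sgn(\rho^{-1}\tau)\,\chi_{S_\rho}(\tau).
\end{equation}
Indeed, by Lemma~\ref{triangular} and \eqref{fits}, both sides vanish unless
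$\tau$ fits $\rho$.  If it does, $m_\rho$ arises in $\det(M/\tau)$ from just
one permutation of the pairs of $\tau$.  For each $\{i<j\}\in\rho$, this
permutation sends the pair containing $i$ to the pair containing $j$.  A cycle
of length $2\ell$ in the multigraph $\rho\cup\tau$ gives one $\ell$-cycle of
this permutation and one $\ell$-cycle of $\rho^{-1}\tau$, so the two
permutations have the same sign.

Now take the coefficient of $m_\rho$ in \eqref{straighten}.  A partition which
fits $\rho$ is a pairing, so only planar pairings $\sigma$ contribute.
Applying \eqref{signs} on both sides and multiplying by $\sgn(\rho^{-1}\tau)$,
we find
\[
 \chi_{S_\rho}(\tau)=\sum_{\text{planar pairings }\sigma}
 \sgn(\sigma^{-1}\tau)\,\Pg_{\sigma,\tau}\,\chi_{S_\rho}(\sigma).
\]
As $\rho$ varies, this is a triangular system with ones on the diagonal, and by
\eqref{straighten2} the numbers $\Pd_{\sigma,\tau}$ solve it too.
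\end{proof}

\end{document}
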